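\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}_d}
\newcommand{\BB}{\mathbb{B}_d}
\newcommand{\UU}{\mathbb{U}_d}
\newcommand{\Sph}{\mathbb{S}_{d-1}}
\newcommand{\cells}{\mathcal{V}_d}
\newcommand{\XXl}{\mathbf{X}^{(\lambda)}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
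\newcommand{\ST}{\,;\;}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\title{\textsc{Ideal Poisson--Voronoi tessellations\\ by thinning}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Achille, Curien, Enriquez, Lyons and \"Unel proved that the Poisson--Voronoi
tessellation of hyperbolic space $\HH$, $d\ge2$, has a nontrivial limit as its
intensity $\lambda$ goes to $0$. We give an elementary proof. The nuclei at all
intensities are obtained by thinning one Poisson process on $\R^d$, and the cells
are then defined by affine functions, each within $\lambda^{1/(d-1)}$ of its limit.
No horofunctions and no limit theorems for point processes are needed. The same
affine functions give short proofs of the basic properties of the limit, including
that every cell has one end.
\end{abstract}

\tableofcontents

\bigskip
\begin{quote}
Simplify, simplify.

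\smallskip
--- \textit{Walden}, Henry David Thoreau
\end{quote}

\section{Introduction}

When the nuclei of a Euclidean Poisson--Voronoi tessellation are made sparser and
sparser, a single cell ends up filling the view. In hyperbolic space, the nuclei
disappear but the walls between them stay. This was noticed by Bhupatiraju
\cite{Bhu} and by Budzinski, Curien and Petri \cite{BCP}. The limit was constructed
in every dimension by D'Achille, Curien, Enriquez, Lyons and \"Unel \cite{DCELU},
and an analogue in higher rank is at the heart of the work of Fr\k{a}czyk, Mellick
and Wilkens on fixed price \cite{FMW}. Our purpose is to give a simpler proof of the
convergence theorem of \cite{DCELU}.

\paragraph{Poisson--Voronoi tessellations.}
Fix $d\ge2$ and an origin $\origin\in\HH$. Let $\XXl$ be a Poisson point process
(PPP) of intensity $\lambda\Vol$ on $\HH$, listed in order of distance from
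$\origin$. Write $\Vor(\XXl)$ for the corresponding sequence of closed Voronoi
cells. As in \cite{DCELU}, sequences of cells converge if they do so term by term in
the \dfn{Fell topology}. Recall that $F_\eps\to F$ in this topology when every open
set that meets $F$ eventually meets $F_\eps$, and every compact set that misses $F$
eventually misses $F_\eps$. A \dfn{tessellation} is a locally finite cover by closed
convex sets whose interiors are nonempty and pairwise disjoint.

\paragraph{The ideal tessellation.}
Identify $\HH$ with the open unit ball $\BB$ by the Klein model, with $\origin=0$.
Let $Y_1,Y_2,\ldots$ be a PPP on $\R^d$ of intensity $\ud y/|y|$, listed in order of
norm. The \dfn{ideal Poisson--Voronoi tessellation} is $\cells\coloneqq(C_i)_{i\ge1}$,
where
\begin{equation}\label{e.cells}
C_i\coloneqq\bigl\{z\in\BB\ST |Y_i|-Y_i\cdot z\le|Y_j|-Y_j\cdot z
\text{ for all }j\bigr\}.
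\end{equation}
The main result is the following form of \cite[Theorems 1.1 and 3.2]{DCELU}.

\begin{thm}[\textsc{Convergence at low intensity}]\label{t.main}
Almost surely, $\cells$ is a tessellation of\/ $\HH$. The processes $\XXl$ can be
coupled so that $\Vor(\XXl)\to\cells$ a.s.\ as $\lambda\downarrow0$. In particular,
$\Vor(\XXl)$ converges in law to $\cells$.
\end{thm}

Here is the idea. Shrink the hyperboloid model by the factor
$\eps=\lambda^{1/(d-1)}$, so that its points become $(\sqrt{\eps^2+|y|^2},y)$ with
$y\in\R^d$. In the coordinate $y$, the nuclei have intensity
$\ud y/\sqrt{\eps^2+|y|^2}$, and $z$ belongs to the cell of the nucleus that
minimizes $\sqrt{\eps^2+|y|^2}-y\cdot z$. Both formulas are exact, and both make
sense at $\eps=0$. As $\eps\downarrow0$, the intensity increases to $\ud y/|y|$, so
we may keep the points fixed and merely switch them on one after another. The
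function attached to each point moves by at most $\eps$.

A change of coordinates shows that \eqref{e.cells} is the tessellation of
\cite[Theorem 1.2]{DCELU}. Let $\Sph\coloneqq\partial\BB$ have surface measure
$\sigma$, of total mass $\Omega_d$, and put $\Unif\coloneqq\sigma/\Omega_d$.

\begin{thm}[\textsc{Conformal coordinates}]\label{t.coord}
In the Poincar\'e ball, $\cells$ has the law of the collection of sets
\begin{equation}\label{e.weighted}
\bigl\{b\ST r|b-\theta|^{2(d-1)}\le s|b-\psi|^{2(d-1)}
\text{ for all }(\psi,s)\in N\bigr\},\qquad(\theta,r)\in N,
\end{equation}
where $N$ is a PPP of intensity $\Unif\otimes\Leb$ on $\Sph\times\R_+$. The same
holds in the upper half-space $\UU$, with $N$ of intensity $\Leb\otimes\Leb$ on
$\R^{d-1}\times\R_+$.
\end{thm}

We also recover the other two results announced in the introduction of that paper,
\cite[Theorems 1.3 and 1.4]{DCELU}. A \dfn{face} of a cell is its nonempty
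intersection with one or more supporting hyperplanes. A tessellation is
\dfn{face-to-face} if any two cells that meet do so in a common face. It is
\dfn{normal} if each $k$-face lies in exactly $d+1-k$ cells and is their
intersection.

\begin{thm}[\textsc{Shape of the cells}]\label{t.shape}
The law of\/ $\cells$, as an unordered collection, is invariant under all
isometries. Almost surely,
\begin{itemize}
\item each cell has exactly one limit point on the ideal boundary, its \dfn{end};
\item $\cells$ is face-to-face and normal;
\item each cell has infinitely many faces, all of them bounded;
\item if $d=2$, the cell boundaries form a $3$-regular tree with geodesic edges.
\end{itemize}
\end{thm}

\begin{thm}[\textsc{The cell of the origin}]\label{t.zero}
View the cell of\/ $\origin$ in $\UU$, with its end at $\infty$ and with
$\origin=(0,\ldots,0,1)$. Let $c_d\coloneqq2^{1-d}\Omega_d$, and let $\mathcal E$ be
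exponential with rate $c_d/(d-1)$. The cell has the law of the complement of a union
of open half-balls whose centers $x\in\R^{d-1}$ and radii $\rho$ form, given
$\mathcal E$, a PPP of intensity
$2\mathcal E\,\rho^{1-2d}\,\mathbf 1_{\rho^2\le1+|x|^2}\,\ud x\,\ud\rho$.
\end{thm}

\paragraph{Earlier proofs.}
The proof in \cite{DCELU} embeds $\HH$ in its horofunction compactification and
applies an abstract continuity theorem for Voronoi diagrams. To meet the hypotheses,
it identifies the horoboundary, obtains a limit law for the recentered distances from
the asymptotics of the volume of balls, and invokes Skorokhod's theorem. It also needs
the limit to be nondegenerate, which is left to the reader. Couplings by dilation
appear there too \cite[Remark 3.5 and Lemma 3.6]{DCELU}, and their convergence rests
on that argument. D'Achille and Khezeli \cite[Theorem 1.2 and Example 3.13]{DK} give
a second proof through a criterion valid in proper metric measure spaces. Its
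hypotheses are quick to check in $\HH$, and the work lies in the criterion, which
involves regular variation and weak convergence of measures on the same
compactification.

Those methods reach far beyond $\HH$, and ours does not. In exchange, the proof of
Theorem~\ref{t.main} uses only the formulas for distance and volume, and the thinning
and mapping theorems for Poisson processes. The only estimate needed to pass to the
limit is $|y|\le\sqrt{\eps^2+|y|^2}\le|y|+\eps$. Nondegeneracy is proved along the
way.

Several ingredients are known. Voronoi diagrams in the Klein model were treated as
affine diagrams by Nielsen and Nock \cite{NN}, and the use of light-cone vectors to
decompose hyperbolic space is familiar from Epstein and Penner \cite{EP}. Diagrams of
families of functions are used in \cite{FMW}. Closest to our setting, Gusakova and
Spanos \cite{GS} write ordinary and ideal diagrams with a single Lorentzian power
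function. In particular, they record a description equivalent to \eqref{e.cells},
taking the convergence from \cite{DCELU}. Our contribution is the thinning coupling in
these coordinates and the direct proof of convergence that it allows.

\medskip
Section~\ref{s.det} contains a deterministic statement about affine functions, from
which Theorem~\ref{t.main} is deduced in Sections~\ref{s.back} and~\ref{s.ideal}. A
reader interested only in convergence may stop there. The rest of
Section~\ref{s.hyp} proves Theorems~\ref{t.coord} and~\ref{t.shape},
Section~\ref{s.zero} proves Theorem~\ref{t.zero}, and Section~\ref{s.future} poses a
question.

\section{A deterministic convergence result}\label{s.det}

Let $y_1,y_2,\ldots\in\R^d$ be nonzero vectors with $|y_i|\to\infty$ whose directions
$\theta_i\coloneqq y_i/|y_i|$ are distinct. For $\eps>0$, define affine functions on
$\R^d$ by
\[
\ell_i(z)\coloneqq|y_i|-y_i\cdot z,\qquad
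\ell_i^\eps(z)\coloneqq\sqrt{\eps^2+|y_i|^2}-y_i\cdot z .
\]
We shall use three immediate facts:
\begin{align}
&\ell_j(z)\ge(1-|z|)\,|y_j|,\label{e.proper}\\
&\ell_i(\theta_i)=0<\ell_j(\theta_i)\quad\text{for }j\ne i,\label{e.tip}\\
&\ell_i\le\ell_i^\eps\le\ell_i+\eps.\label{e.close}
\end{align}
Let $J_\eps\subseteq\{1,2,\ldots\}$ be sets such that each index belongs to $J_\eps$
for all small $\eps$. Put
\[
C_i\coloneqq\{z\in\BB\ST\ell_i(z)\le\ell_j(z)\text{ for all }j\},\qquad
C_i^\eps\coloneqq\{z\in\BB\ST\ell_i^\eps(z)\le\ell_j^\eps(z)
\text{ for all }j\in J_\eps\},
\]
and let $C_i^\circ$ be the set of $z\in\BB$ with $\ell_i(z)<\ell_j(z)$ for all
$j\ne i$.

\begin{prop}[\textsc{Affine diagrams}]\label{p.det}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The sets $C_i$ form a tessellation of\/ $\BB$. For every
$z\in C_i$, the open segment from $z$ to $\theta_i$ lies in $C_i^\circ$. In
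particular, the diagram is \dfn{nondegenerate}: $C_i^\circ$ is dense in $C_i$.
\item[\textup{(ii)}] For every $i$, we have $C_i^\eps\to C_i$ in the Fell topology as
$\eps\downarrow0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(i)} By \eqref{e.proper}, $\ell_j\to\infty$ uniformly on compact subsets of
$\BB$. Hence the $C_i$ form a locally finite cover and the $C_i^\circ$ are open. The
$C_i$ are closed and convex, and they have disjoint interiors because $C_i\cap C_j$
lies in the hyperplane $\{\ell_i=\ell_j\}$.

For $j\ne i$, the affine function $\ell_j-\ell_i$ is positive at $\theta_i$ by
\eqref{e.tip}. If it is nonnegative at $z$, it is therefore positive on the open
segment from $z$ to $\theta_i$. Taking $z\in C_i$ gives the claim about segments.
Taking $z=0$ shows that $\ell_j>\ell_i$ on the open radius ending at $\theta_i$
whenever $|y_j|\ge|y_i|$. The finitely many remaining $j$ satisfy $\ell_j>\ell_i$
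near $\theta_i$. Thus $C_i^\circ\ne\varnothing$.

\textbf{(ii)} Suppose that an open set meets $C_i$. By (i), it contains some
$z\in C_i^\circ$. Since $\ell_j(z)\to\infty$, there is $\delta>0$ with
$\ell_j(z)\ge\ell_i(z)+\delta$ for all $j\ne i$. For $\eps<\delta$, \eqref{e.close}
gives $\ell_i^\eps(z)<\ell_j^\eps(z)$ for all $j\neq i$, so $z\in C_i^\eps$.

Suppose that a compact set $K\subset\BB$ misses $C_i$. The open sets
$\{\ell_i>\ell_j+1/m\}$, for $j,m\ge1$, cover $K$. So there are $n$ and $\delta>0$
such that each $z\in K$ satisfies $\ell_i(z)\ge\ell_j(z)+\delta$ for some $j\le n$.
For $\eps<\delta$, \eqref{e.close} gives $\ell_j^\eps(z)<\ell_i^\eps(z)$. Once $J_\eps$
also contains $1,\ldots,n$, the set $K$ misses $C_i^\eps$.
\end{proof}

\section{The ideal tessellation of hyperbolic space}\label{s.hyp}

\subsection{Background}\label{s.back}

In the Klein model, geodesics are straight chords of $\BB$. The point at distance
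$\rho$ from $\origin$ in direction $\theta$ is $x=(\tanh\rho)\,\theta$, and
\begin{equation}\label{e.klein}
\ud\Vol(x)=\sinh^{d-1}\!\rho\;\ud\rho\,\ud\sigma(\theta),\qquad
\cosh\ud_{\HH}(z,x)=\frac{\cosh\rho-(\sinh\rho)\,\theta\cdot z}{\sqrt{1-|z|^2}};
\end{equation}
see \cite[Chapter 3 and Section 6.1]{Rat}. We also use two standard facts about a PPP
of intensity $\mu$ \cite[Chapter 5]{LP}. Its image under a measurable map is a PPP
whose intensity is the image of $\mu$. Keeping each point $y$ independently with
probability $p(y)$ gives a PPP of intensity $p\,\ud\mu$.

\subsection{Convergence to $\cells$}\label{s.ideal}

\begin{proof}[Proof of Theorem~\ref{t.main}]
In polar coordinates $y=t\theta$, we have
$\ud y/|y|=t^{d-2}\,\ud t\,\ud\sigma(\theta)$. Hence
\begin{equation}\label{e.polar}
(\Theta_i,R_i)\coloneqq\Bigl(\frac{Y_i}{|Y_i|},\,\frac{\Omega_d}{d-1}|Y_i|^{d-1}\Bigr)
\quad\text{is a PPP of intensity }\Unif\otimes\Leb\text{ on }\Sph\times\R_+ .
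\end{equation}
So a.s.\ $0<|Y_1|<|Y_2|<\cdots\to\infty$ and the $\Theta_i$ are distinct. From now on
we use the notation of Section~\ref{s.det} with $y_i=Y_i$. By
Proposition~\ref{p.det}(i), $\cells$ is a tessellation.

Let $U_1,U_2,\ldots$ be uniform on $(0,1)$, independent of each other and of the
$Y_i$. Put $\eps\coloneqq\lambda^{1/(d-1)}$ and
\[
J_\eps\coloneqq\Bigl\{i\ST U_i<\frac{|Y_i|}{\sqrt{\eps^2+|Y_i|^2}}\Bigr\},\qquad
X_i^\eps\coloneqq\frac{Y_i}{\sqrt{\eps^2+|Y_i|^2}}\in\BB .
\]
Each index lies in $J_\eps$ for all small $\eps$, and $(Y_i)_{i\in J_\eps}$ is a PPP of
intensity $\ud y/\sqrt{\eps^2+|y|^2}$. Substitute $y=\eps(\sinh\rho)\,\theta$, so that
$\sqrt{\eps^2+|y|^2}=\eps\cosh\rho$. Then
\[
\frac{y}{\sqrt{\eps^2+|y|^2}}=(\tanh\rho)\,\theta,\qquad
\frac{\ud y}{\sqrt{\eps^2+|y|^2}}
=\eps^{d-1}\sinh^{d-1}\!\rho\;\ud\rho\,\ud\sigma(\theta).
\]
By \eqref{e.klein}, $\XXl\coloneqq(X_i^\eps)_{i\in J_\eps}$ is therefore a PPP of
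intensity $\lambda\Vol$, listed in order of distance from $\origin$, and
\[
\ell_i^\eps(z)=\eps\sqrt{1-|z|^2}\,\cosh\ud_{\HH}(z,X_i^\eps).
\]
Thus the Voronoi cell of $X_i^\eps$ is exactly $C_i^\eps$. As soon as $J_\eps$ contains
$1,\ldots,i$, this is the $i$th cell of $\Vor(\XXl)$, and it converges to $C_i$ by
Proposition~\ref{p.det}(ii).
\end{proof}

\begin{remark}[\textsc{Unordered cells}]
If $\eps\le1$, $1\in J_\eps$ and $z\in C_j^\eps$, then
$(1-|z|)|Y_j|\le\ell_1^\eps(z)\le2|Y_1|+1$. So for small $\eps$, the cells meeting a
given compact set have indices in a fixed finite set. The tessellations therefore also
converge as point processes of closed sets, which is the notion used in \cite{DK}.
\end{remark}

\subsection{Changing coordinates}\label{s.coord}

For a M\"obius transformation $\phi$ of $\R^d\cup\{\infty\}$, let $|\phi'(a)|$ be the
factor by which it scales lengths at $a$. Away from the pole,
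\begin{equation}\label{e.mob}
|\phi(a)-\phi(b)|^2=|\phi'(a)|\,|\phi'(b)|\,|a-b|^2,
\end{equation}
since this identity holds for similarities and for $a\mapsto a/|a|^2$ and is preserved
by composition. The following lemma covers both changes of model and isometries; for
the latter, compare \cite[Lemma 3.10]{DCELU}.

\begin{lem}[\textsc{M\"obius maps}]\label{l.mob}
Let $\phi$ map $\BB$ onto $D\in\{\BB,\UU\}$. For $\theta\in\Sph$ other than the pole,
put $(\theta^*,r^*)\coloneqq\bigl(\phi(\theta),\,r|\phi'(\theta)|^{1-d}\bigr)$. This map
carries $\sigma\otimes\Leb$ to the product of surface measure on $\partial D$ and
$\Leb$, and
\[
r^*|\phi(b)-\theta^*|^{2(d-1)}=|\phi'(b)|^{d-1}\,r|b-\theta|^{2(d-1)}
\qquad(b\in\BB).
\]
Consequently, $\phi$ maps the diagram \eqref{e.weighted} of $N$ to that of the image
$N^*$ of $N$.
\end{lem}

\begin{proof}
Surface measure is multiplied by $|\phi'(\theta)|^{d-1}$ and the second coordinate is
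divided by the same number. The identity is \eqref{e.mob} raised to the power $d-1$,
and the factor $|\phi'(b)|^{d-1}$ does not depend on $(\theta,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.coord}]
The point $b$ of the Poincar\'e ball has Klein coordinate $z=2b/(1+|b|^2)$, so
\begin{equation}\label{e.poincare}
\ell_i(z)=|Y_i|\,\frac{|b-\Theta_i|^2}{1+|b|^2}.
\end{equation}
Raising to the power $d-1$ turns \eqref{e.cells} into \eqref{e.weighted}, with $N$ the
process \eqref{e.polar}. For the half-space, apply Lemma~\ref{l.mob} with $D=\UU$. Then
$N^*$ has intensity $\Omega_d^{-1}\Leb\otimes\Leb$. Dividing all second coordinates by
$\Omega_d$ removes the constant and does not change the diagram.
\end{proof}

\begin{remark}[\textsc{Delays}]
The horofunction at $\theta$ is $\log\bigl(|b-\theta|^2/(1-|b|^2)\bigr)$. By
\eqref{e.poincare}, $\cells$ is thus the ideal diagram with angles $\Theta_i$ and delays
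$D_i\coloneqq\log(2|Y_i|)$. Since $\frac{c_d}{d-1}\ue^{(d-1)D_i}=R_i$, this is the limit
exactly as it is stated in \cite[Theorem 3.2]{DCELU}, with the same numbering of the
cells.
\end{remark}

\subsection{Properties of the cells}

The ends of the cells are controlled by a covering argument. Coverings of the boundary
were used for the same purpose in $\mathbb H_2\times\mathbb H_2$ by D'Achille
\cite{DA}. Statements about ends and terminal segments in another projective model
appear in work of Davalo, Riestenberg and Wienhard \cite{DRW}.

\begin{lem}[\textsc{Covering the boundary}]\label{l.cover}
Almost surely, $\inf_j\ell_j(\xi)=0$ for every $\xi\in\Sph$.
\end{lem}

\begin{proof}
On the sphere, $\ell_j(\xi)=\frac12|Y_j|\,|\xi-\Theta_j|^2$. Cover $\Sph$ by
$O(n^{d-1})$ caps of Euclidean radius $1/n$. The number of $j$ with $\Theta_j$ in a
given cap and $|Y_j|\le n^{3/2}$ is Poisson with mean at least $cn^{(d-1)/2}$, where
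$c=c(d)>0$. By a union bound, the probability that every cap has such a $j$ tends to
$1$. Hence a.s.\ this happens for infinitely many $n$. For each such $n$, we have
$\inf_j\ell_j(\xi)\le2n^{-1/2}$ for all $\xi$.
\end{proof}

The next lemma is the usual general-position argument for Poisson--Voronoi
tessellations; compare \cite[Section 10.2]{SW} and \cite[Proposition 3.7]{DCELU}.

\begin{lem}[\textsc{General position}]\label{l.generic}
Almost surely, for every $z\in\BB$, the vectors $Y_j$ with $z\in C_j$ are affinely
independent.
\end{lem}

\begin{proof}
Lift $y$ to $\hat y\coloneqq(|y|,y)\in\R^{d+1}$. For each affine hyperplane $H$, the set
$\{y\ST\hat y\in H\}$ is Lebesgue-null, because almost every ray from $0$ meets it at
most once. Given their number, the $Y_j$ in a ball are, up to order, i.i.d.\ with a
density. It follows that a.s.\ any $d+2$ of the $\hat Y_j$ are affinely independent.

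Now the $\hat Y_j$ with $z\in C_j$ lie in the hyperplane
$\{(t,y)\ST t-y\cdot z=\min_k\ell_k(z)\}$. So there are at most $d+1$ of them, and they
are affinely independent. This hyperplane projects bijectively onto $\R^d$, so the same
holds for the $Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.shape}]
\textit{Invariance.} Every isometry of the Poincar\'e ball is a M\"obius map
\cite[Chapter 4]{Rat}. By Lemma~\ref{l.mob} with $D=\BB$, it sends the diagram of $N$ to
the diagram of a process with the same law.

\smallskip
\textit{Ends.} By Proposition~\ref{p.det}(i), $\Theta_i$ is a limit point of $C_i$. Any
limit point $\xi\in\Sph$ satisfies $\ell_i(\xi)\le\inf_j\ell_j(\xi)=0$ by
Lemma~\ref{l.cover}, so $\xi=\Theta_i$.

\smallskip
\textit{Faces.} We have $C_i\cap C_j=C_i\cap\{\ell_j=\ell_i\}$, and
$\ell_j-\ell_i\ge0$ on $C_i$. So $\cells$ is face-to-face. Let $F$ be a face of $C_i$,
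let $z$ be in its relative interior, and put $I\coloneqq\{j\ST z\in C_j\}$. Near $z$,
the face $G\coloneqq\bigcap_{j\in I}C_j$ coincides with the affine space on which the
$\ell_j$, $j\in I$, agree. By Lemma~\ref{l.generic}, that space has dimension
$d+1-|I|$. Thus $z$ is in the relative interior of both $F$ and $G$. Every supporting
hyperplane of $C_i$ through $z$ therefore contains both, whence $F=G$. This proves
normality.

Each face lies in two cells, and these have different ends, so the face is bounded. If
$C_i$ had finitely many faces, its boundary would miss some shell $\{a<|z|<1\}$. The
shell is connected and meets $C_i$, so it would lie in $C_i$. This is impossible because
$C_i$ has only one end.

\smallskip
\textit{Dimension $2$.} The edges are compact segments. Near a vertex, the diagram is
that of three affine functions with affinely independent gradients, so three edges meet
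there. A cycle would enclose a cell, but all cells are unbounded. The boundary of each
cell is connected, being a closed convex curve with the point $\Theta_i$ removed. By
local finiteness, any two cells are joined by a finite chain of cells in which
consecutive ones share a boundary point. So the graph is connected.
\end{proof}

\section{The cell of the origin}\label{s.zero}

For completeness, we include the change of variables of \cite[Section 5.1]{DCELU}, which
Lemma~\ref{l.mob} shortens a little.

\begin{proof}[Proof of Theorem~\ref{t.zero}]
The cell of $\origin$ is $C_1$. Given $(\Theta_1,R_1)$, the other points of
\eqref{e.polar} form a PPP of intensity $\Unif\otimes\Leb$ on $\{r>R_1\}$. Work in the
Poincar\'e ball. Let $\phi$ be the inversion in the sphere of radius $\sqrt2$ about
$\Theta_1$, followed by a rotation taking $-\Theta_1$ to $(0,\ldots,0,1)$. Then $\phi$
maps $\BB$ onto $\UU$, with $\phi(\Theta_1)=\infty$ and $\phi(0)=(0,\ldots,0,1)$, and
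$|\phi'(b)|=2/|b-\Theta_1|^2$.

By Lemma~\ref{l.mob}, the inequality
$R_1|b-\Theta_1|^{2(d-1)}\le r|b-\theta|^{2(d-1)}$ says that $|\phi(b)-x|\ge\rho$, where
$x\coloneqq\theta^*$ and $\rho^{2(d-1)}\coloneqq2^{d-1}R_1/r^*$. In these variables, the
intensity is
\[
\Omega_d^{-1}\,\ud x\,\ud r^*=2\mathcal E\,\rho^{1-2d}\,\ud x\,\ud\rho,
\qquad\mathcal E\coloneqq(d-1)R_1/c_d .
\]
Applying \eqref{e.mob} to $0$ and $\theta$ gives $1+|x|^2=2|\phi'(\theta)|$, so the
constraint $r>R_1$ becomes $\rho^2<1+|x|^2$. Finally, $R_1$ is exponential with rate
$1$.
\end{proof}

\begin{remark}[\textsc{Reach of the cell}]
The last identity also gives $\int_{\R^{d-1}}(1+|x|^2)^{1-d}\,\ud x=c_d$. Hence, given
$R_1$, the mean number of half-balls covering $(0,\ldots,0,\ue^{-u})$, for $u>0$, is
\[
\frac{R_1}{c_d}\int_{\R^{d-1}}
\Bigl[(\ue^{-2u}+|x|^2)^{1-d}-(1+|x|^2)^{1-d}\Bigr]\ud x
=R_1\bigl(\ue^{(d-1)u}-1\bigr).
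\]
So the point at distance $u$ from $\origin$, directly opposite $\Theta_1$, lies in $C_1$
with probability $\ue^{-(d-1)u}$. In the version of \cite{DCELU} dated 19 March 2025,
uniqueness of the end is deduced from a bound of order $\ue^{-2(d-1)u}$ on an event that
contains this one (Proposition 3.9 there). That bound cannot hold as stated for large
$u$. The conclusion drawn from it is correct, as Lemma~\ref{l.cover} shows.
\end{remark}

\section{Future directions}\label{s.future}

\begin{question}[\textsc{Other symmetric spaces}]
Low-intensity limits are known to exist in symmetric spaces \cite[Proposition 1.1]{DK}.
The proof above used a linear model in which rescaled copies of the space flatten onto a
cone while their densities increase. Can the convergence in higher rank also be obtained
by thinning a single Poisson process?
\end{question}

\end{document}
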